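# The 2D Euler equation with transport noise as rough as the vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang and Crisan proved that the 2D Euler vorticity equation with Stratonovich transport noise is globally well posed in $H^k$, for integers $k\ge2$, when the noise fields are square summable in $W^{k+1,\infty}$. We prove global well-posedness in $H^s$ for every real $s>1$. Elliptic noise need only be square summable in $H^s$, and for homogeneous noise this condition is also necessary. For arbitrary, possibly degenerate, noise and $s>2$, square summability in $H^{s+1/2}$ suffices. We also prove Yudovich's theorem for all elliptic noises of class $W^{1,p}$, $p>2$.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ consider
$$
d\omega+u\cdot\nabla\omega\,dt+\sum_i\xi_i\cdot\nabla\omega\circ dW^i=0,\qquad u=K\omega:=\nabla^\perp\Delta^{-1}\omega. \tag{1}
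$$
The $W^i$ are independent Brownian motions on a given filtered space satisfying the usual conditions. The $\xi_i$ are deterministic, time-independent and divergence free. Initial data are deterministic, and all vorticities have mean zero.

We regard $\xi=(\xi_i)$ as one $\ell^2$-valued function, so that $\|\xi\|_{H^s}^2=\sum_i\|\xi_i\|_{H^s}^2$. Put
$$
\mathcal L_i=\xi_i\cdot\nabla,\qquad a=\sum_i\xi_i\otimes\xi_i,\qquad b=\tfrac12\operatorname{div}a=\tfrac12\sum_i\mathcal L_i\xi_i,\qquad L=\tfrac12\operatorname{div}(a\nabla)=\tfrac12\sum_i\mathcal L_i^2 .
$$
The noise is *elliptic* if $a(x)$ is invertible for every $x$.

A *solution* is an adapted process with continuous paths in $H^{-1}$ such that, almost surely, $\sup_{t\le T}\|\omega_t\|_{L^\infty}<\infty$ for all $T$, and
$$
d\langle\omega,\varphi\rangle=\langle\omega,u\cdot\nabla\varphi+L\varphi\rangle\,dt+\sum_i\langle\omega,\mathcal L_i\varphi\rangle\,dW^i\qquad(\varphi\in C^\infty). \tag{2}
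$$

### 1.1 Previous results

*Sobolev solutions.* Lang and Crisan [LC] proved global well-posedness in $H^k$ for integers $k\ge2$, assuming $\sum_i\|\xi_i\|_{W^{k+1,\infty}}^2<\infty$. Later work treats rough-path drivers [CHLN] and other noise operators [Go, KTW]. To my knowledge, the hypothesis of [LC] has remained the weakest one for general fields in (1).

*Bounded solutions.* Brzeźniak, Flandoli and Maurelli [BFM] proved existence and pathwise uniqueness when $\xi\in W^{1,\infty}$ and $a$ is a constant multiple of the identity. They remark that removing the second condition costs additional regularity. Rough-path versions, for smoother fields, are in [RT, GLN].

*Kraichnan noise.* For homogeneous noises of Kraichnan type with Hölder exponent below one, there is a separate theory based on anomalous regularization [CM, BG, GLP, LT]. It gives uniqueness even for unbounded vorticity. Those noises lie outside the scope of our Theorems 1 and 3. By Theorem 2, on the torus they do not propagate $H^s$ for any $s>1$.

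### 1.2 New results

**Theorem 1.** *Let $s>1$, and assume one of the following.*

- **(A)** *$\xi\in H^{r+1/2}$ for some $r>2$ with $r\ge s$.*
- **(B)** *$\xi\in H^s$ and the noise is elliptic.*

*Then for every $\omega_0\in H^s$, equation (1) has a unique solution, and its paths lie in $C([0,\infty);H^s)$.*

*If $\omega_0^n\to\omega_0$ in $H^s$ and $\xi^n\to\xi$ in the space named in the hypothesis, then $\sup_{t\le T}\|\omega_t^n-\omega_t\|_{H^s}\to0$ in probability.*

*If $s>2$, then $\sup_{t\le T}\|\omega_t\|_{H^s}$ has finite moments of all orders.*

The hypothesis of [LC] implies (A) with $s=k$ and $r=k+\frac12$. For $s\ge2$, the Itô equation holds in $L^2$, so our solutions are strong in their sense. The extra derivative on the noise is thus halved for general fields when $s>2$, and removed for elliptic fields. Under (B) with $s\le2$, the noise need not even be Lipschitz.

The range $s>1$ is optimal. Two independent constant fields form a smooth elliptic noise that merely translates the deterministic solution, and the deterministic equation is ill posed in $H^1$ [BL, EJ].

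The regularity in (B) is also optimal. Call the noise *homogeneous* if it consists of the fields
$$
\varsigma_je_j\cos(j\cdot x),\quad \varsigma_je_j\sin(j\cdot x),\qquad j\in\mathbb Z^2\setminus\{0\},\quad e_j=j^\perp/|j|,\quad \sum_j\varsigma_j^2<\infty .
$$

**Theorem 2.** *Let $s>1$ and let the noise be homogeneous with $\xi\notin H^s$. Let $\omega_0\in H^s$ have two nonzero Fourier coefficients with linearly independent wave vectors. Then every solution, even one defined only up to a positive stopping time, satisfies*
$$\limsup_{t\downarrow0}\|\omega_t\|_{H^s}=\infty\quad\text{almost surely.}$$

Hence, **for elliptic homogeneous noise, (1) is well posed in $H^s$ if and only if $\sum_j\varsigma_j^2|j|^{2s}<\infty$.** For $\varsigma_j=|j|^{-1-\alpha}$ the exact condition is $\alpha>s$, whereas [LC] requires $\alpha>s+1$.

**Theorem 3.** *Assume that $\xi\in H^{r+1/2}$ for some $r>2$, or that*

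- **(B$_0$)** *$\xi\in W^{1,p}$ for some $2<p<\infty$ and the noise is elliptic.*

*Then (1) has a unique solution for every $\omega_0\in L^\infty$.*

This removes both the Lipschitz assumption and the constant-covariance assumption of [BFM].

We do not know whether the half derivative in (A) is needed, and we claim necessity in (B) only for homogeneous noise.

### 1.3 Method

The Itô correction $b$ is one derivative rougher than $\xi$. We change coordinates so that it becomes regular. For elliptic noise this is Zvonkin's transformation [Zv], combined with maximal functions as in [CDL, Zh]. For degenerate noise we use a different auxiliary equation, (9) below.

When the noise is not Lipschitz, we insert weights solving an elliptic inequality. They play the role of the Krylov and Khasminskii estimates for SDEs. They also show that the derivatives of $\omega$ gain spatial integrability after averaging in time and probability, which closes the $H^s$ estimate.

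Section 3 follows the Lagrangian scheme of [MP, Lo, BFM], together with DiPerna–Lions doubling of variables and Yudovich's argument. The norms of Section 4 are a form of frequency envelopes.

### 1.4 Conventions and standard facts

Functions and flows are lifted to $\mathbb R^2$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\Lambda=(1-\Delta)^{1/2}$, $\langle l\rangle=(1+|l|^2)^{1/2}$, and $\mathsf M$ for the Hardy–Littlewood maximal operator. The function $\mu(t)=t\log(e+1/t)$ is an increasing concave Osgood modulus.

The symbol $f\star f'$ denotes a constant-coefficient combination of products of components. The notation $dE\le f\,dt+dM$ means that $E$ is a continuous semimartingale with drift at most $f$ and local martingale part $M$. The horizon $T$ is fixed.

A noise is *smooth* if it consists of finitely many $C^\infty$ fields. We import only one result about (1): for smooth noise and smooth data, there is a global solution with continuous paths in every $H^m$ [LC, CHLN].

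We use the following standard estimates (see [BCD, CDL]). For $u=K\omega$, $m\ge2$ and $p>2$,
$$
\|u\|_\infty+\frac{\|\nabla u\|_m}{m}+\sup_{x\ne x'}\frac{|u(x)-u(x')|}{\mu(|x-x'|)}\le C\|\omega\|_\infty, \tag{3}
$$
$$
\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|\omega\|_{W^{1,p}}). \tag{4}
$$
For scalar or Hilbert-valued functions,
$$
|f(x)-f(x')|\le C|x-x'|\big(\mathsf M|\nabla f|(x)+\mathsf M|\nabla f|(x')\big), \tag{5}
$$
$$
\|ff'\|_{H^{\kappa'}}\le C\|f\|_{H^\kappa}\|f'\|_{H^1}\qquad(0\le\kappa'<\kappa<1). \tag{6}
$$

## 2. Coordinates and weights

In Sections 2–5, $\xi$ satisfies (A), (B) or (B$_0$). The requirement $r\ge s$ in (A) matters only in Section 5. Under (B), $p>2$ is an exponent with $H^s\subset W^{1,p}$, so (B$_0$) also holds.

Let $\xi^n$ be smooth noises converging to $\xi^\infty=\xi$ in the relevant norm. Such sequences exist by truncation and mollification. We may discard finitely many terms. Constants never depend on $n$, and we often omit this index.

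**Lemma 4.** *Assume (B$_0$), and let $1<q\le p$ and $n\le\infty$.*

*(i) For $\lambda\ge1$, the resolvent $R_\lambda=(\lambda-L)^{-1}:L^q\to W^{2,q}$ exists and has norm at most $C$. Its norms $L^q\to W^{1,2q}$ and $L^p\to W^{1,\infty}$ tend to zero as $\lambda\to\infty$, uniformly in $n$.*

*(ii) For every $N$ there is $\lambda$ such that, whenever $\|V\|_q\le N$, some $h\in W^{2,q}$ satisfies*
$$
\tfrac12\le h\le\tfrac32,\qquad Lh+|\nabla h|^2+V\le\lambda. \tag{7}
$$

*Proof.* (i) We have $L=\frac12a:\nabla^2+b\cdot\nabla$. The $a^n$ are uniformly elliptic and equicontinuous, and the $b^n$ are bounded in $L^p$. Since $p>2$, Hölder's inequality and compact Sobolev embedding give
$$\|b\cdot\nabla f\|_q\le\varepsilon\|f\|_{W^{2,q}}+C_\varepsilon\|f\|_q.$$
The Calderón–Zygmund estimate [GT, Theorem 9.11] therefore yields $\|f\|_{W^{2,q}}\le C(\|Lf\|_q+\|f\|_q)$.

Testing with $f|f|^{q-2}$, regularized at zero, gives $\lambda\|f\|_q\le\|(\lambda-L)f\|_q$. Hence
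$$
\|f\|_{W^{2,q}}+\lambda\|f\|_q\le C\|(\lambda-L)f\|_q .
$$
The method of continuity gives invertibility. The decay follows from Ehrling's lemma, because the embeddings $W^{2,q}\subset W^{1,2q}$ and $W^{2,p}\subset W^{1,\infty}$ are compact.

(ii) For large $\lambda$, the map $f\mapsto V+|\nabla R_\lambda f|^2$ is a contraction of the ball of radius $N+1$ in $L^q$, and $\|R_\lambda f\|_\infty\le\frac12$ on this ball. For its fixed point, put $h=1+R_\lambda f$. Then $Lh+|\nabla h|^2+V=\lambda R_\lambda f\le\lambda$. ∎

We call $h$ in (7) a *weight for $V$*. If $V$ is bounded, then $h=1$ is a weight, with no ellipticity needed.

**Lemma 5.** *Along a subsequence there are periodic maps $\chi^n$, $n\le\infty$, smooth for finite $n$, with $\|D\chi^n\|_\infty\le\frac12$ and the following property. With $\Phi^n=\mathrm{id}+\chi^n$,*
$$(\chi^n,L^n\Phi^n)\to(\chi^\infty,L^\infty\Phi^\infty)$$
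*in $H^{r+1}\times H^r$ under (A), in $H^{s+1}\times H^s$ under (B), and in $W^{2,p}\times W^{1,p}$ under (B$_0$).*

*Proof.* Note that $L\Phi=b+L\chi$.

*Under (B$_0$),* take $\chi=R_\lambda b$ with $\lambda$ large. Then $L\Phi=\lambda\chi$, and $D\chi$ is small by Lemma 4. Convergence follows from
$$
(\lambda-L^n)(\chi^n-\chi^m)=b^n-b^m+(L^n-L^m)\chi^m. \tag{8}
$$

*Under (B),* take the same $\chi$. Since $H^s$ is an algebra, $a^n\to a$ in $H^s$. Fix a smooth matrix $a'$ close to $a$ in $H^s$, and test $(\lambda-L^n)f$ with $\Lambda^{2s}f$.

The part involving $a'$ contributes at least $c_0\|f\|_{H^{s+1}}^2-C(a')\|f\|_{H^s}^2$, where $c_0$ depends only on the ellipticity of $a$. The remainder is at most $C\|a^n-a'\|_{H^s}\|f\|_{H^{s+1}}^2$ and is absorbed. Interpolation and $\|f\|_2\le\|(\lambda-L^n)f\|_2$ give
$$\|f\|_{H^{s+1}}\le C\|(\lambda-L^n)f\|_{H^{s-1}}.$$
So $\chi^n$ is bounded in $H^{s+1}$, and it is Cauchy there by (8).

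*Under (A),* we solve instead
$$
\lambda\Lambda\chi-L\chi=b,\quad\text{that is,}\quad 2\lambda\Lambda\chi=\sum_i\mathcal L_i\zeta_i,\qquad\zeta_i=\xi_i+\mathcal L_i\chi. \tag{9}
$$
The $\xi^n$ have uniformly small Fourier tails in $H^{r+1/2}$. We can therefore choose a nondecreasing function $\phi\ge1$, with $\phi(t)\to\infty$ and $t\phi'(t)\le\phi(t)$, such that $\|\mathsf T\xi^n\|_2\le C$. Here $\mathsf T$ is the Fourier multiplier with symbol $\mathfrak m(l)=\langle l\rangle^{r+1/2}\phi(\langle l\rangle)$.

Separating the cases $|l'-l|\le|l|/2$ and $|l'-l|>|l|/2$, we get
$$
|\mathfrak m(l')-\mathfrak m(l)|\,|l|\le C\big(\langle l'-l\rangle\mathfrak m(l)+\mathfrak m(l'-l)\langle l\rangle\big).
$$
Also $\sum_l\langle l\rangle|\hat f(l)|\le C\|\mathsf Tf\|_2$. Young's inequality thus gives
$$\|[\mathsf T,\mathcal L_i]f\|_2\le C\|\mathsf T\xi_i\|_2\|\mathsf Tf\|_2.$$

Test (9) with $\mathsf T^2\chi$. Use the skew-symmetry of $\mathcal L_i$ and the identity $\mathcal L_i\mathsf T\chi=\mathsf T(\zeta_i-\xi_i)-[\mathsf T,\mathcal L_i]\chi$. This gives
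$$
\begin{aligned}
2\lambda\|\Lambda^{1/2}\mathsf T\chi\|_2^2
&=-\|\mathsf T\zeta\|_2^2+\langle\mathsf T\zeta,\mathsf T\xi\rangle+\sum_i\Big(\langle[\mathsf T,\mathcal L_i]\zeta_i,\mathsf T\chi\rangle+\langle\mathsf T\zeta_i,[\mathsf T,\mathcal L_i]\chi\rangle\Big)\\
&\le C\|\mathsf T\xi\|_2^2\big(1+\|\mathsf T\chi\|_2^2\big).
\end{aligned}\tag{10}
$$
The Fourier–Galerkin approximations of (9) exist because $\lambda\Lambda-L$ is positive definite, and they satisfy (10). For large $\lambda$ we obtain a solution with $\|\Lambda^{1/2}\mathsf T\chi\|_2^2\le C/\lambda$. For fixed finite $n$, the same estimate with $\mathsf T=\Lambda^m$, increasing $m$ in steps of $\frac12$, shows that this solution is smooth.

Thus $(\chi^n)$ is small and relatively compact in $H^{r+1}$. Since $L\Phi=\lambda\Lambda\chi$, the lemma follows. ∎

The maps $\Phi^n$ are uniformly bi-Lipschitz diffeomorphisms of the torus. Define
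$$
\hat c=\big((D\Phi\,\xi_i)_i,\ L\Phi,\ D\Phi\big),\qquad c=(\sigma,\beta,A)=\hat c\circ\Phi^{-1}.
$$
By Lemma 5, $\hat c^n$ converges in $H^r$, $H^s$ or $W^{1,p}$, respectively. In particular, $c^n$ converges uniformly. By (5), the function $g=1+C\,\mathsf M|\nabla c|$ satisfies
$$
|\nabla c|\le g,\qquad|c(y)-c(y')|\le\big(g(y)+g(y')\big)|y-y'|,\qquad\|g\|_p\le C. \tag{11}
$$
Under (A), and under (B) with $s>2$, we have $g\le C$. We call this the *Lipschitz case*. Weights for multiples of $g^2\circ\Phi$ always exist: take $h=1$ in the Lipschitz case, and otherwise use Lemma 4 with $q=p/2$.

**Flows.** A *drift* is a progressively measurable field $u=K\varpi$ with $\|\varpi_t\|_\infty$ bounded by a fixed constant, on which other constants may depend. For a spatially smooth drift and a smooth noise, the equation
$$dX=u(X)\,dt+\sum_i\xi_i(X)\circ dW^i,\qquad X_0(x)=x,$$
generates a smooth measure-preserving flow [Ku]. The process $Y=\Phi(X)$ solves
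$$
dY=v(Y)\,dt+\sum_i\sigma_i(Y)\,dW^i,\qquad v=\beta+A\tilde u,\quad\tilde u=u\circ\Phi^{-1}. \tag{12}
$$

Suppose $Q\ge0$ satisfies $dQ=Q^0dt+\sum_iQ^idW^i$ with $\sum_i|Q^i|^2\le J^2Q$. The drift of $h(X)Q$ is $hQ^0+(Lh+u\cdot\nabla h)Q+\sum_i(\mathcal L_ih)Q^i$. By Young's inequality,
$$
\text{drift of }h(X)Q\ \le\ (Lh+|\nabla h|^2)(X)\,Q+h(X)Q^0+C(Q+J^2). \tag{13}
$$
We use (13) only after integrating over starting points. Because the flow preserves measure, the integrated formula extends to $h\in W^{2,q}$ by localization and mollification.

## 3. Bounded solutions: proof of Theorem 3

**Lemma 6.** *Let $X,X'$ be the flows of $(u,\xi^n)$ and $(u',\xi^m)$, with smooth drifts. Put $D(t)=\mathbb E\|X_t-X_t'\|_2^2$. Then*
$$
D(t)\le\varepsilon_{nm}+C\int_0^t\big(\mu(D)+\mathbb E\|u-u'\|_2^2\big)\,dt', \tag{14}
$$
*where $\varepsilon_{nm}\to0$ as $n,m\to\infty$. Moreover,*
$$
\|\eta_0\circ X_t^{-1}-\eta_0'\circ (X_t')^{-1}\|_{H^{-1}}\le\|\eta_0-\eta_0'\|_2+C\|\eta_0\|_\infty\|X_t-X_t'\|_2. \tag{15}
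$$

*Proof.* Write $\varepsilon$ for deterministic quantities tending to zero as $n,m\to\infty$. Put
$$Y=\Phi^n(X),\quad Y'=\Phi^m(X'),\quad Z=Y-Y',\quad\rho=|X-X'|,\quad\bar g=g^n(Y)+g^n(Y').$$
Then $\frac12\rho-\varepsilon\le|Z|\le\frac32\rho+\varepsilon$. By (3), (11) and (12), the diffusion coefficient of $Z$ has norm at most $\bar g|Z|+\varepsilon$. Its drift has norm at most
$$C\big(\bar g|Z|+\mu(\rho)+|u-u'|(X')\big)+\varepsilon.$$

Choose weights $h$ for $C(g^n\circ\Phi^n)^2$ and $h'$ for $C(g^n\circ\Phi^m)^2$, relative to $L^n$ and $L^m$ respectively. In (13) they absorb the terms $C\bar g^2|Z|^2$. Since $\rho^2+\rho\mu(\rho)\le C\mu(\rho^2)$, the drift of $(h(X)+h'(X'))|Z|^2$ is at most
$$C\big(\mu(\rho^2)+|u-u'|^2(X')\big)+\varepsilon.$$
Integration and Jensen's inequality give (14).

For (15), test with $\varphi\in H^1$. By (5) and measure preservation,
$$\|\varphi(X)-\varphi(X')\|_1\le C\|\nabla\varphi\|_2\|X-X'\|_2.\qquad∎$$

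Fix smooth data $\omega_0^n\to\omega_0$ in $L^2$, bounded in $L^\infty$. Lemma 6 has the following consequence.

**Convergence principle.** *If smooth drifts $u^n$ converge to $u$ in $L^2(\Omega\times[0,T]\times\mathbb T^2)$, then $\eta^n=\omega_0^n\circ(X^n)^{-1}$ converges in probability in $C([0,T];H^{-1})$. The limit is a bounded solution of the linear equation (2) with prescribed drift $u$.*

Indeed, (14), Osgood's lemma and (15) give $\sup_t\mathbb E\|\eta_t^n-\eta_t^m\|_{H^{-1}}^2\to0$. The $\eta^n$ are uniformly bounded, while $u^n\cdot\nabla\varphi+L^n\varphi$ and $(\mathcal L_i^n\varphi)_i$ converge strongly in $L^2$. Hence the integrands in (2) converge in $L^2(\Omega\times[0,T])$. Each Fourier coefficient therefore converges uniformly in time, in probability. The uniform $L^2$ bound controls the high frequencies in $H^{-1}$.

**Lemma 7.** *For the noise $\xi$ and a prescribed drift $u$, two uniformly bounded solutions of the linear equation (2) on a stochastic interval $[0,\tau]$ with the same initial value coincide.*

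*Proof.* Let $\eta$ be their difference. Itô's product rule gives
$$
\mathbb E\langle\eta_{t\wedge\tau}^{\otimes2},\Psi\rangle=\mathbb E\int_0^{t\wedge\tau}\langle\eta^{\otimes2},\mathcal G\Psi\rangle\,dt',
$$
where
$$
\mathcal G=u(x)\cdot\nabla_x+u(x')\cdot\nabla_{x'}+\tfrac12\sum_i(\mathcal L_i^x+\mathcal L_i^{x'})^2.
$$
This holds for trigonometric polynomials $\Psi(x,x')$, and by density for $\Psi\in W^{2,1}\cap W^{1,2}$.

Let $w_\varepsilon(z)=\varepsilon^{-2}(1+|z/\varepsilon|^2)^{-3}$. Uniformly in $\varepsilon$,
$$
|z||\nabla w_\varepsilon|+|z|^2|\nabla^2w_\varepsilon|\le Cw_\varepsilon. \tag{16}
$$
Take $\Psi=(h(x)+h(x'))\,w_\varepsilon(y-y')$, periodized in $x'$, where $y=\Phi(x)$ and $y'=\Phi(x')$. Writing $\delta f=f(y)-f(y')$, the chain rule gives
$$
\mathcal G[w_\varepsilon(y-y')]=\delta v\cdot\nabla w_\varepsilon+\tfrac12\sum_i\delta\sigma_i\otimes\delta\sigma_i:\nabla^2w_\varepsilon .
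$$
By (5), (11) and (16), it follows that
$$
\big|\mathcal G\Psi-(Lh(x)+Lh(x'))w_\varepsilon\big|\le(\Gamma(x)+\Gamma(x'))w_\varepsilon,\qquad\Gamma=|\nabla h|^2+Cg^2\circ\Phi+C\,\mathsf M|\nabla u|.
$$
Choose $h$ to be a weight for $Cg^2\circ\Phi$.

For bounded $f$, the functions $\int f(x')w_\varepsilon(y-y')\,dx'$ are uniformly bounded. As $\varepsilon\to0$, they converge in measure to a fixed positive multiple of $f/\det D\Phi$. We apply this with $f=\eta$ and $f=|\eta|$. Since $Lh$ and $\Gamma$ are integrable, dominated convergence gives
$$
\mathbb E\int\frac{h\,\eta_{t\wedge\tau}^2}{\det D\Phi}\le\mathbb E\int_0^{t\wedge\tau}\!\!\int\frac{(Lh+\Gamma)\,\eta^2}{\det D\Phi}\le C\,\mathbb E\int_0^{t\wedge\tau}\!\!\int(1+\mathsf M|\nabla u|)\,\eta^2 .
$$
By (3) and Hölder's inequality, $z(t)=\mathbb E\|\eta_{t\wedge\tau}\|_2^2$ satisfies $z(t)\le Cm\int_0^tz^{1-1/m}$ for every $m\ge2$. Hence $z(t)\le(Ct)^m$. Letting $m\to\infty$ gives $z=0$ on $[0,1/(2C)]$, and we iterate. ∎

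**Existence.** Let $\omega^n$ be the smooth Euler solution for $(\omega_0^n,\xi^n)$. By the Itô–Wentzell formula, $\omega_t^n\circ X_t^n=\omega_0^n$. So (15) gives
$$\mathbb E\|u^n-u^m\|_2^2\le CD+o(1).$$
By (14) and Osgood's lemma, $\sup_tD(t)\to0$. The convergence principle then shows that $\omega^n$ converges in probability in $C([0,T];H^{-1})$ to a solution of (1).

**Uniqueness.** Let $\omega,\omega'$ be two solutions with datum $\omega_0$. Let $\tau$ be the first time either $L^\infty$ norm exceeds $R>\|\omega_0\|_\infty$, capped at $T$. Mollify the drifts $1_{t<\tau}K\omega$ and $1_{t<\tau}K\omega'$ in space with the same kernels, obtaining $u^n$ and $u'^n$.

The convergence principle produces linear solutions $\eta,\eta'$. By Lemma 7, they equal $\omega,\omega'$ on $[0,\tau]$. For the flows of $(u^n,\xi^n)$ and $(u'^n,\xi^n)$ we therefore have
$$
\mathbb E\|u^n-u'^n\|_2^2\le C\,\mathbb E\|\eta-\eta'\|_{H^{-1}}^2\le CD+o(1).
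$$
Again (14) gives $\sup_tD(t)\to0$, so $\eta=\eta'$. Letting $R\to\infty$ proves uniqueness on $[0,T]$. Since $T$ is arbitrary, Theorem 3 follows. ∎

## 4. Norms slightly stronger than $H^s$

Write $s=k+\gamma$ with $k$ an integer and $0\le\gamma<1$. Fix $\gamma'\in(\gamma,1)$. Consider sequences $\nu=(\nu_j)_{j\ge0}$ such that
$$\nu_0=1,\qquad0\le\nu_j\le4^{\gamma'j},\qquad\nu_j\ge4^{\gamma j}\ \text{ if }\gamma>0.$$
For integers $m\ge0$, define
$$
N_{m,j}(f)=\|\min(1,2^{-j}\Lambda)\Lambda^mf\|_2,\qquad\|f\|_{m,\nu}^2=\sum_j\nu_jN_{m,j}(f)^2,\qquad\|f\|_\nu=\|f\|_{0,\nu}.
$$
Then $C^{-1}\|f\|_{H^{m+\gamma}}\le\|f\|_{m,\nu}\le C\|f\|_{H^{m+\gamma'}}$.

**Lemma 8.**

*(i) Every relatively compact subset of $H^s$ is bounded in $\|\cdot\|_{k,\nu}$ for some $\nu$ such that*
$$\|f\|_{H^s}\le\varepsilon\|f\|_{k,\nu}+C_\varepsilon\|f\|_{H^{-1}}\qquad\text{for all }\varepsilon>0.$$

*(ii) A linear operator bounded on $H^m$ and on $H^{m+1}$ is bounded for $\|\cdot\|_{m,\nu}$. In particular, $\|ff'\|_\nu\le C\|f\|_{W^{1,p}}\|f'\|_\nu$ for $p>2$.*

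*(iii) If $|\alpha_1|+\dots+|\alpha_d|\le m$, then*
$$
\Big\|\prod_i\partial^{\alpha_i}f_i\Big\|_\nu\le C\sum_i\|f_i\|_{m,\nu}\prod_{i'\ne i}\|f_{i'}\|_\infty .
$$

*Proof.* (i) If $\gamma>0$, the series $\sum_j4^{\gamma j}N_{k,j}(f)^2\simeq\|f\|_{H^s}^2$ converges uniformly on the set. Take $\nu_j=4^{\gamma j}\rho_j$ with $\rho_j\uparrow\infty$ sufficiently slowly. If $\gamma=0$, then $N_{k,j}\to0$ uniformly on the set. Take $\nu$ to be the indicator of a sufficiently sparse infinite set containing $0$. In both cases the symbol of the new norm, divided by $\langle l\rangle^s$, tends to infinity.

(ii) The quantity $N_{m,j}(f)$ is comparable to
$$\inf_{f=f'+f''}\big(\|f'\|_{H^m}+2^{-j}\|f''\|_{H^{m+1}}\big).$$
This proves the first claim. The second follows because multiplication by a $W^{1,p}$ function is bounded on $L^2$ and $H^1$.

(iii) Fix $j$. Split each factor by a smooth Fourier cutoff at $2^j$ into a high part $f'$ and a low part $f''$. For $m'\le m$,
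$$
2^{j(m-m')}\|f'\|_{H^{m'}}+2^{-j}\|f''\|_{H^{m+1}}\le CN_{m,j}(f),\qquad\|f'\|_\infty+2^{-j|\alpha|}\|\partial^\alpha f''\|_\infty\le C\|f\|_\infty .
$$
We use the classical Moser inequality, which is (iii) with $L^2$ and $H^m$ norms. It bounds $2^{-j}$ times the $H^1$ norm of the product of the low parts by
$$C\sum_iN_{m,j}(f_i)\prod_{i'\ne i}\|f_{i'}\|_\infty.$$
Every other term contains high factors, carrying $m'$ derivatives in total, say. Apply Moser's inequality to those factors and bound the low factors in $L^\infty$. The gain $2^{-j(m-m')}$ pays for the derivatives on the low factors, so this term obeys the same bound in $L^2$. Now square, multiply by $\nu_j$, and sum. ∎

These norms have a two-point description. Put $w=\sum_j\nu_jw_{2^{-j}}$ and
$$
(Sf)(y)^2=|f(y)|^2+\int_{\mathbb R^2}|f(y)-f(y')|^2\,w(y-y')\,dy'.
$$
Since $\int|e^{il\cdot z}-1|^2w_\varepsilon(z)\,dz\simeq\min(1,\varepsilon|l|)^2$, we have $\|Sf\|_2\simeq\|f\|_\nu$.

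The kernel $w$ satisfies (16) and $w(z)\le C|z|^{-2-2\gamma'}$. If $\gamma>0$, then also $w(z)\ge C^{-1}|z|^{-2-2\gamma}$ for $|z|\le1$.

In double integrals, one variable ranges over a period cell and the other over $\mathbb R^2$. By periodicity they may be exchanged. Thus $\delta(ff')=f(y)\,\delta f'+f'(y')\,\delta f$ gives
$$
\|S(ff')\|_2\le C\big(\|f\,Sf'\|_2+\|f'\,Sf\|_2\big). \tag{17}
$$

## 5. Proof of Theorem 1

Let smooth pairs $(\omega_0^n,\xi^n)$ converge to $(\omega_0,\xi)$ in the norms of Theorem 1. Let $\omega^n$ be the smooth solutions, and pass to the subsequence of Lemma 5.

If $s=2$, choose $\gamma'<\kappa$, where $\kappa=\frac12$ under (B) and $\kappa=\min(\frac12,r-2)$ under (A). For every $s$, use Lemma 8(i) to choose $\nu$ so that $\omega_0^n$ and $\hat c^n$ are bounded in $\|\cdot\|_{k,\nu}$.

The matrices $(D\Phi)^{\pm1}$ are bounded in $H^s$, so they are uniformly bounded multipliers on $H^m$ for $0\le m\le k$. By the chain rule and induction, composition with $\Phi^{\pm1}$ is uniformly bounded on $H^m$ for $0\le m\le k+1$. It is likewise bounded on $W^{2,p}$ whenever $H^s\subset W^{1,p}$, $p>2$. By Lemma 8(ii), it is bounded for $\|\cdot\|_{k,\nu}$. In particular, $\|c\|_{k,\nu}\le C$.

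**Proposition 9.** *The random variables $\sup_{t\le T}\|\omega_t^n\|_{k,\nu}$ are bounded in probability, uniformly in $n$. If $s>2$, each of their moments is uniformly bounded.*

### Step 1. Derivatives along the flow

Put $\theta=\omega\circ\Phi^{-1}$ and $\mathcal S_i=\sigma_i\cdot\nabla$. Since $\beta=\frac12\sum_i\mathcal S_i\sigma_i$, equation (1) becomes
$$
d\theta=\Big(-v\cdot\nabla\theta+\sum_iB_i\Big)dt-\sum_i\mathcal S_i\theta\,dW^i,\qquad B_i=\tfrac12\sigma_i^{\otimes2}:\nabla^2\theta+(\mathcal S_i\sigma_i)\cdot\nabla\theta.
$$
By the Itô–Wentzell formula, $(\partial^\alpha\theta)(Y)$ has diffusion coefficients $-[\partial^\alpha,\mathcal S_i]\theta$ and drift
$$
-[\partial^\alpha,v\cdot\nabla]\theta+\sum_i\Big(\partial^\alpha B_i+\tfrac12\sigma_i^{\otimes2}:\nabla^2\partial^\alpha\theta-\mathcal S_i\partial^\alpha\mathcal S_i\theta\Big),
$$
all evaluated at $Y$. In the Leibniz expansion of $\partial^\alpha B_i$, the terms containing an undifferentiated $\sigma_i$ add up to $\mathcal S_i\partial^\alpha\mathcal S_i\theta-\frac12\sigma_i^{\otimes2}:\nabla^2\partial^\alpha\theta$. They therefore cancel.

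Consequently $F=(\nabla\theta,\dots,\nabla^k\theta)$ satisfies
$$d[F(Y)]=G(Y)\,dt+\sum_iH^i(Y)\,dW^i.$$
The components corresponding to $\nabla^m\theta$ are
$$
\begin{aligned}
H_m^i&=\sum_{m_1+m_2=m+1}\nabla^{m_1}\sigma_i\star\nabla^{m_2}\theta,\\
G_m&=\sum_{m_1+m_2=m+1}\nabla^{m_1}v\star\nabla^{m_2}\theta+\sum_i\ \sum_{m_1+m_2+m_3=m+2}\nabla^{m_1}\sigma_i\star\nabla^{m_2}\sigma_i\star\nabla^{m_3}\theta,
\end{aligned}\tag{18}
$$
where $m_1,m_2,m_3\ge1$. No factor carries more than $k$ derivatives. Also, $\|F\|_\nu\simeq\|\omega\|_{k,\nu}$, because $\omega$ has mean zero.

### Step 2. A global $W^{1,p}$ bound

Let $2<p<\infty$ with $H^s\subset W^{1,p}$, and put $U_t=1+\|\nabla u_t\|_\infty$. Then $|\nabla v|\le C(g+U)$.

For $Q=|\nabla\theta(Y)|^p$, formula (18) gives $Q^0\le C(g(Y)^2+U)Q$, and we may take $J^2=Cg(Y)^2Q$. Let $h$ be a weight for $Cg^2\circ\Phi$. By (13), the quantity $I=\int h(X)Q\,dx\simeq\|\nabla\omega\|_p^p$ satisfies
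$$dI\le CUI\,dt+dM.$$
Since $\|\omega_t\|_\infty\le C$, estimate (4) gives $U\le C\log(e+I)$. By concavity of the logarithm,
$$
d\log(e+I)\le C\log(e+I)\,dt+\frac{dM}{e+I}.
$$
Hence $e^{-Ct}\log(e+I_t)$ is a nonnegative supermartingale. So $\sup_{t\le T}\|\omega_t\|_{W^{1,p}}$ is bounded in probability.

In the Lipschitz case, $h=1$ and $d\langle M\rangle\le CI^2dt$. The martingale in the last display then has bounded quadratic variation, and hence Gaussian tails. Gronwall's lemma gives
$$
\mathbb E\sup_{t\le T}\big(\|\omega_t\|_{W^{1,p}}^m+e^{mU_t}\big)\le C_m\qquad\text{for all }m. \tag{19}
$$

### Step 3. The weighted energy

Let $X,X'$ now denote the trajectories starting at $x,x'$. Put $\delta f=f(Y)-f(Y')$ and $\bar g=g(Y)+g(Y')$. Then
$$|\delta\sigma|\le\bar g\,|Y-Y'|,\qquad|\delta v|\le C(\bar g+U)|Y-Y'|.$$
For $Q=|\delta F|^2w(Y-Y')$, Itô's formula and (16) give
$$
|Q^0|+J^2\le C(U+\bar g^2)Q+C\big(|\delta H|^2+|\delta F||\delta G|\big)w .
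$$

Let $V\ge0$ be deterministic. Let $h$ be a weight for $(Cg^2+V)\circ\Phi$, with constant $\lambda$. Define
$$
E=\int h(X)|F(Y)|^2dx+\iint\big(h(X)+h(X')\big)\,Q\,dx\,dx'.
$$
The singularity on the diagonal is integrable, because the fields are smooth and $\gamma'<1$. By measure preservation, $E\simeq\|F\|_\nu^2$. In particular, $E_0\le C$.

Applying (13) to each term yields
$$
dE+c_0\int V(SF)^2dy\,dt\le C\big((\lambda+U)E+\mathcal R\big)dt+dM, \tag{20}
$$
where
$$
\mathcal R=\|SH\|_2^2+\int|F||G|\,dy+\iint|\delta F||\delta G|\,w\,dy\,dy'.
$$
The constants $c_0,C>0$, and those in $E\simeq\|F\|_\nu^2$, **do not depend on $V$ or $\lambda$**.

In the Lipschitz case we take $V=0$ and $h=1$. Then
$$
\mathcal R\le C\big(\|H\|_\nu^2+\|F\|_\nu\|G\|_\nu\big),\qquad d\langle M\rangle\le CE\big(E+\|H\|_\nu^2\big)dt. \tag{21}
$$

### Step 4. The case $s>2$

Each term in (18) is a product of derivatives of $\nabla\sigma$, $\nabla v$ and $\nabla\theta$, of total order at most $k-1$. We have $\|\nabla\theta\|_\infty\le C\|F\|_\nu$. Lemma 8(iii) gives $\|v\|_{k,\nu}\le C(1+\|u\|_{k,\nu})$, and then
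$$
\|H\|_\nu\le C\|F\|_\nu,\qquad\|G\|_\nu\le CU\|F\|_\nu+C\|u\|_{k,\nu}\|\nabla\omega\|_\infty .
$$
By interpolation with the conserved $L^2$ norm,
$$\|u\|_{k,\nu}\le C\|\omega\|_{H^{k-1+\gamma'}}\le C\|\omega\|_{H^s}^\vartheta,\qquad\vartheta=\frac{k-1+\gamma'}{s}<1.$$
Since $H^{s-1}$ embeds in a Hölder space, we also have $\|\nabla\omega\|_\infty\le C\|\nabla\omega\|_p^{1-\varepsilon}\|\omega\|_{H^s}^\varepsilon$, with $\varepsilon\to0$ as $p\to\infty$.

Choose $p$ so that $\vartheta+\varepsilon<1$. By Young's inequality, (20) and (21), for some $m$,
$$
dE\le C\big(UE+\|\omega\|_{W^{1,p}}^m\big)dt+dM,\qquad d\langle M\rangle\le CE^2dt.
$$
The Burkholder–Davis–Gundy inequality, Gronwall's lemma and (19) bound all moments of $\sup_te^{-C\int_0^tU}E_t$. Hölder's inequality and (19) remove the exponential. This proves Proposition 9 for $s>2$.

### Step 5. The case $s\le2$ under (A)

Here and in Step 6, let $\tau$ be the first time, capped at $T$, at which the following norm reaches $R$:

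- $\|\omega\|_{W^{1,p}}$ with $p>2$ close to $2$, if $s<2$;
- $\|\omega\|_{H^{3/2}}$, if $s=2$.

Then $\mathbb P(\tau<T)\to0$ as $R\to\infty$, uniformly in $n$. For $s<2$ this is Step 2. For $s=2$ it is Proposition 9 with $s=\frac32$, which is proved first.

It thus suffices to work on $[0,\tau]$, with constants depending on $R$. On this interval $U\le C$. Moreover, $\tilde u$ is bounded in $W^{2,p}$, and in $H^{5/2}$ if $s=2$.

Assume (A). Then $\nabla\sigma$ and $\nabla v$ are bounded in $W^{1,p}$ for $p$ close to $2$. By Lemma 8(ii), they are bounded multipliers for $\|\cdot\|_\nu$. If $s=2$, then $\nabla^2\sigma$ and $\nabla^2v$ are also bounded in $H^\kappa$. By (6), their products with $\nabla\theta$ have $\|\cdot\|_\nu$ norm at most $C\|F\|_\nu$.

These observations cover every term of (18), so $\|H\|_\nu+\|G\|_\nu\le C\|F\|_\nu$. By (20) and (21), $e^{-C(t\wedge\tau)}E_{t\wedge\tau}$ is a nonnegative supermartingale. This gives the required bound.

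### Step 6. The case $s\le2$ under (B)

If $s<2$, choose $1<q\le p/2$ so close to $1$ that $\varrho=2q/(q-1)$ satisfies $\varrho\gamma>2$. If $s=2$, take $p=\varrho=4$ and $q=2$.

**A pathwise bound on $\mathcal R$.** Let $P$ consist of $\nabla c\otimes F$ and, if $s=2$, also $\nabla^2c\otimes\nabla\theta$. Insert $v=\beta+A\tilde u$ in (18). The factors $A$, $\tilde u$ and $\nabla\tilde u$ are bounded multipliers by Lemma 8(ii). For $s=2$, the product $\nabla^2\tilde u\star\nabla\theta$ is controlled by (6). Hence
$$
G=G'+\nabla\sigma\star P,\qquad\|H\|_\nu+\|G'\|_\nu\le C\big(\|P\|_\nu+\|F\|_\nu\big).
$$
Expand $\delta(\nabla\sigma\star P)$ and apply the Cauchy–Schwarz inequality. This gives
$$
\mathcal R\le C\Big(\|SP\|_2^2+\|g\,SF\|_2^2+\int|P|\,SF\,S\nabla c\Big).
$$
Now use (17), together with $|P|\le g|F|$ when $s<2$. We obtain
$$
\mathcal R\le C\int\Big(g_1^2\,(SF)^2+(S\nabla^kc)^2\,\Theta^2\Big)dy, \tag{22}
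$$
where
$$
(g_1,\Theta)=\begin{cases}(g,\ |\nabla\theta|),&s<2,\\ (g+S\nabla c,\ S\nabla\theta),&s=2.\end{cases}
$$
The coefficients in (22) are deterministic, and
$$\|g_1\|_{2q}+\|S\nabla^kc\|_2\le C.$$
For $s=2$, the bound on $\|S\nabla c\|_4$ follows from Minkowski's inequality, $\gamma'<\frac12$, and
$$\|f(\cdot+z)-f\|_4^2\le C\min(1,|z|)\|f\|_{H^1}^2.$$

**Averaging.** For a number $\lambda_*$ to be chosen, let
$$\mathcal H=L^2\big(\Omega\times[0,T];\,1_{t<\tau}e^{-\lambda_*t}\,d\mathbb P\,dt\big).$$
For a random field $f$, write $[f](y)=\|f(y)\|_{\mathcal H}$. Set
$$\mathcal N=\|[SF]\|_\varrho.$$
We may assume $\mathcal N<\infty$ by also stopping when $\|\omega\|_{C^{k+1}}$ is large. No constant below depends on this extra stopping.

We claim that
$$
\sup_y\,[\Theta](y)\le C\mathcal N, \tag{23}
$$
with $C$ independent of $\lambda_*$.

Suppose $s=2$. The $\mathcal H$-valued function $\nabla\theta$ has $W^{1,4}$ norm at most $C\mathcal N$. By Morrey's inequality, its $C^{1/2}$ norm is also at most $C\mathcal N$. Since $\int\min(1,|z|)w(z)\,dz<\infty$, (23) follows.

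Suppose $s<2$, so that $F=\nabla\theta$. Let $B$ be a ball of radius $\rho\le\frac12$. The lower bound on $w$ gives, for $y\in B$,
$$\frac1{|B|}\int_B\|F(y)-F(y')\|_{\mathcal H}^2\,dy'\le C\rho^{2\gamma}[SF](y)^2.$$
So the mean oscillation of the $\mathcal H$-valued function $F$ on $B$ is at most $C\rho^{\gamma-2/\varrho}\mathcal N$. Since $\gamma>2/\varrho$, telescoping over dyadic radii proves (23).

By (22), (23) and Hölder's inequality,
$$
\mathbb E\int_0^\tau e^{-\lambda_*t}\mathcal R\,dt\le C_1\mathcal N^2, \tag{24}
$$
where $C_1$ is independent of $\lambda_*$.

**Closing the estimate.** With $c_0,C$ from (20), make the following choices in order.

1. Set $N=(CC_1+1)/c_0$.
2. By Lemma 4(ii), choose one $\lambda$ for which (20) holds for every $V\ge0$ with $\|V\|_q\le N$.
3. Choose a constant $\lambda_*$ with $\lambda_*\ge C(\lambda+U_t)$ on $[0,\tau]$. This determines $\mathcal N$.
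4. By $L^q$ duality, choose $V\ge0$ with $\|V\|_q\le N$ and $\int V[SF]^2=N\mathcal N^2$.

Multiply (20) by $e^{-\lambda_*t}$, localize, and take expectations. By (24),
$$c_0N\mathcal N^2\le E_0+CC_1\mathcal N^2.$$
Thus $\mathcal N^2\le E_0\le C$.

Using (20) and (24) once more, we get $\mathbb E\,e^{-\lambda_*\tau'}E_{\tau'}\le C$ for every stopping time $\tau'\le\tau$. Therefore
$$\mathbb P\Big(\sup_{t\le\tau}E_t>R'\Big)\le C/R'.$$
Proposition 9 is proved. ∎

### Conclusion

By Section 3, $\omega^n$ converges in probability in $C([0,T];H^{-1})$ to the unique solution $\omega$. Proposition 9 and Lemma 8(i) show that $\omega^n$ is Cauchy in probability in $C([0,T];H^s)$. So $\omega$ has continuous paths in $H^s$. For $s>2$, the moment bounds pass to the limit by Fatou's lemma.

This argument applies to a further subsequence of any subsequence. Convergence therefore holds along every sequence of smooth pairs tending to $(\omega_0,\xi)$.

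Finally, consider an arbitrary convergent sequence $(\omega_0^n,\xi^n)$. Its terms satisfy the same hypothesis for large $n$, since ellipticity is an open condition. Choose smooth pairs within $1/n$ of them whose solutions are within $1/n$ of $\omega^n$, in a metric for convergence in probability in $C([0,T];H^s)$. These smooth solutions converge to $\omega$, and hence so does $\omega^n$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Let $l_1,l_2$ be linearly independent with $\hat\omega_0(l_1)\hat\omega_0(l_2)\ne0$. Suppose the conclusion fails. The Fourier coefficients are continuous in time, and the $H^s$ norm is lower semicontinuous. So there are a stopping time $\tau\le1$ with $\mathbb E\tau>0$ and a number $R$ such that, on $[0,\tau]$,
$$
\|\omega_t\|_{H^s}\le R,\qquad|\hat\omega_t(l_1)|,\ |\hat\omega_t(l_2)|\ge1/R.
$$

Take a radial $C^2$ function $\psi$, nondecreasing in the radius, equal to $|z|^{2s}$ for $|z|\le1$ and constant for $|z|\ge2$. For large $N$, put
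$$
\mathfrak m(l)=N^{2s}\psi(l/N),\qquad E=\sum_l\mathfrak m(l)|\hat\omega(l)|^2,\qquad\Sigma_N=\sum_j\varsigma_j^2\min(|j|,N)^{2s}.
$$
Then $E\le CR^2$ on $[0,\tau]$, while $\Sigma_N\to\infty$ by assumption. Constants below are independent of $N$.

The symbol $\mathfrak m$ is bounded and $\omega\in H^1$, so Itô's formula in $H^1\subset L^2\subset H^{-1}$ applies. Pairing the sine and cosine fields gives
$$
dE=\Big(\sum_l\mathcal A(l)|\hat\omega(l)|^2-2\langle\mathfrak m(D)\omega,u\cdot\nabla\omega\rangle\Big)dt+dM, \tag{25}
$$
where the torus has normalized measure and
$$
\mathcal A(l)=\tfrac12\sum_j\varsigma_j^2(e_j\cdot l)^2\,d_j(l),\qquad d_j(l)=\mathfrak m(l+j)+\mathfrak m(l-j)-2\mathfrak m(l).
$$

**The nonlinear term.** Incompressibility gives
$$|\hat u(l'-l)\cdot l|\le\frac{\min(|l|,|l'|)}{|l'-l|}\,|\hat\omega(l'-l)|.$$
Also $|\mathfrak m(l')-\mathfrak m(l)|\le C|l'-l|\max(|l|,|l'|)^{2s-1}$. After symmetrization in $l,l'$, the nonlinear term is bounded in absolute value by
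$$
C\sum_{|l|\le|l'|}|l'|^{2s}\,|\hat\omega(l'-l)||\hat\omega(l)||\hat\omega(l')|\le C\|\hat\omega\|_{\ell^1}\|\omega\|_{H^s}^2\le CR^3 .
$$
Here we used $|l'|^s\le C(|l|^s+|l'-l|^s)$ and $s>1$.

**Frequencies $|l|\le N/4$.** If $|j|\le3|l|$, then $|l\pm j|\le N$, and convexity gives $d_j(l)\ge0$. If $|j|>3|l|$, put $\rho=\min(2|j|/3,N)$. Then $\mathfrak m(l\pm j)\ge\rho^{2s}$ and $|l|\le\rho/2$, so
$$d_j(l)\ge C^{-1}\min(|j|,N)^{2s}.$$
Thus $\mathcal A(l)\ge0$. Since $(e_j\cdot l_1)^2+(e_j\cdot l_2)^2$ is bounded below by a positive constant,
$$\mathcal A(l_1)+\mathcal A(l_2)\ge C^{-1}\Sigma_N-C.$$

**Frequencies $|l|>N/4$.** We have $|d_j(l)|\le CN^{2s-2}\min(|j|,N)^2$. Moreover, $d_j(l)=0$ unless one of $l$, $l+j$, $l-j$ has norm at most $2N$. In that case $|e_j\cdot l|\le2N$, because $e_j\cdot j=0$. Hence
$$|\mathcal A(l)|\le CN^{2s}\Sigma_N\le C|l|^{2s}\Sigma_N.$$

Taking expectations in (25) at time $\tau$, we obtain
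$$
\Sigma_N\,\mathbb E\tau\le C+C\,\Sigma_N\ \mathbb E\int_0^\tau\sum_{|l|>N/4}|l|^{2s}|\hat\omega_t(l)|^2\,dt.
$$
The last expectation tends to zero by dominated convergence. Dividing by $\Sigma_N$ and letting $N\to\infty$ gives $\mathbb E\tau=0$, a contradiction. ∎
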